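\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\rz{\mathbb{R}}
\def\cz{\mathbb{C}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\gH{\mathfrak{H}}
\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Instability of Douglas--Kroll--He\ss{} Matter]{Instability of Matter in
the Douglas--Kroll--He\ss{} Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For electrons in the field of static point nuclei, we show that the
Douglas--Kroll--He\ss{} Hamiltonian of any order $n\geq2$ violates the
stability of matter, however small the fine structure constant and the
nuclear charge. From third order on, one electron suffices for the collapse.
In second order, a minimal distance between the nuclei restores stability for
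all atomic numbers up to $120$.
\end{abstract}

\maketitle

\section{Introduction}

The electrons of heavy atoms have to be described relativistically. The Dirac
operator, however, has no lower bound and cannot be used directly in the
variational principle. Douglas and Kroll \cite{DK}, He\ss{} \cite{H}, and Jansen
and He\ss{} \cite{JH} developed a remedy. Electronic and positronic states are
decoupled by successive unitary transformations, order by order in the
potential of the nuclei, and the electronic block is kept up to some order
$n$. These DKH Hamiltonians are standard in quantum chemistry, and variational
stability is counted among their main virtues (see the review of Reiher
\cite{R}).

A Hamiltonian meant for molecules and solids should obey the stability of
matter: its energy should have a lower bound which is independent of the
positions of the nuclei and linear in the number of particles (see Lieb and
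Seiringer \cite{LS}). For $n=1$, the model of Brown and Ravenhall \cite{BR},
this is known in a range of charges. For $n\geq2$ the rigorous results known
to us concern a single nucleus, and the stability of matter has remained
undecided. The correction of order $n$ is a nonlocal expression of degree $n$
in the nuclear potential. It couples all nuclei to each other, and the usual
electrostatic inequalities do not control it.

We decide the question for every $n\geq2$, and the answer is negative. The
main step is to find a positive charge distribution for which the correction
of order $n$ has a negative expectation. A cluster of $K$ nuclei of this shape
gains an energy of order $K^n$. For $n\geq3$ this exceeds the repulsion of the
nuclei. For $n=2$ the repulsion can be screened by fast electrons, which hardly
feel the correction. In either case the cluster collapses under dilation. We
also show that second order matter is stable if the nuclei are kept apart.

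Section \ref{s2} defines the model and states the two theorems. Section
\ref{s3} analyzes the corrections in momentum space, and Section \ref{s4}
constructs the negative expectations. The theorems are proved in Section
\ref{s5}. Two estimates on integral operators are deferred to the appendices.

\section{Notation, Definition of the Model, and Main Results\label{s2}}

We set $\hbar=c=1$ and write wave functions in momentum space. With the Dirac
matrices $\boldsymbol\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta$, and the
mass $m\geq0$, let
$$
D(p):=\boldsymbol\alpha\cdot p+m\beta,\quad E(p):=\sqrt{|p|^2+m^2},\quad
S:=D/E,\quad \Lambda_\pm:=\tfrac12(1\pm S).
$$
The electron space is $\gH:=\Lambda_+L^2(\rz^3,\cz^4)$. For a finite measure
$\mu$ of total variation $\|\mu\|$ we put $\hat\mu(q):=\int e^{-\ri q\cdot
x}\rd\mu(x)$. The potential $V=-\mu*|\cdot|^{-1}$ acts by convolution with
$v_\mu(q):=-\hat\mu(q)/(2\pi^2|q|^2)$.

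A \emph{symbol of degree} $k$ is a function $a(p_0,\dots,p_k)$ with values in
the $4\times4$ matrices. It stands for the form
\begin{equation}\label{form}
(\phi,a[\mu]\psi):=\int\big(\phi(p_0),a(p_0,\dots,p_k)\psi(p_k)\big)
\prod_{j=1}^k v_\mu(p_{j-1}-p_j)\,\rd p_0\cdots\rd p_k .
\end{equation}
Thus $D$ is a symbol of degree zero, and $V$ is the constant symbol $1$ of
degree one. Composition of operators corresponds to the product
$$
(ab)(p_0,\dots,p_{k+l})=a(p_0,\dots,p_k)\,b(p_k,\dots,p_{k+l}).
$$
The even and odd parts of $a$ are $\frac12(a\pm S(p_0)aS(p_k))$.

Fix real power series $u_k(z)=1+z+\frac12z^2+\dots$ with $u_k(z)u_k(-z)=1$,
for instance $e^z$ or $z+\sqrt{1+z^2}$. Starting from $H^{(0)}:=D+V$, we define
formal sums of symbols recursively. Let $\cE_k$ and $O_k$ be the even and odd
parts of the term of degree $k$ in $H^{(k-1)}$, and set
\begin{equation}\label{rec}
W_k:=\frac{S(p_0)O_k}{E(p_0)+E(p_k)},\qquad
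H^{(k)}:=u_k(W_k)H^{(k-1)}u_k(-W_k).
\end{equation}
Since $[W_k,D]=-O_k$, the sum $H^{(k)}$ equals $D+\cE_1+\dots+\cE_k$ up to
terms of higher degree. The $W_k$ are antisymmetric and the $\cE_k$ are
symmetric. This is the DKH scheme in the general parametrization of Wolf,
Reiher, and He\ss{} \cite{WRH}. We omit the free Foldy--Wouthuysen
transformation, which only identifies $\gH$ with the two-spinors. One finds
$\cE_2=\frac12[W_1,O_1]$, so that for $\phi\in\gH$
\begin{equation}\label{e2}
(\phi,\cE_2[\mu]\phi)=\Re(\Lambda_-V\phi,Y\phi),\qquad
Y(p,p'):=\frac{\Lambda_-(p)v_\mu(p-p')\Lambda_+(p')}{E(p)+E(p')}.
\end{equation}

Consider $K$ nuclei of charge $Z$ at distinct points $R=(R_1,\dots,R_K)$. Let
$\alpha$ be the fine structure constant, $\gamma:=Z\alpha$, and
$\nu:=\gamma\sum_k\delta_{R_k}$. The energy of order $n$ of a normalized state
$\Psi\in\bigwedge^N\gH$ with finite kinetic energy is the expectation of
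\begin{equation}\label{ham}
\sum_{i=1}^N\Big(E+\sum_{k=1}^n\cE_k[\nu]\Big)_i
+\sum_{i<j}\frac{\alpha}{|x_i-x_j|}+\sum_{k<l}\frac{\alpha Z^2}{|R_k-R_l|}.
\end{equation}
It is finite by \eqref{kato} below. We write $I_n(N,R)$ for its infimum over
$\Psi$.

\begin{theorem}\label{t1}
Let $n\geq2$, $\alpha>0$, and $Z>0$. There is a $K_0$ such that
$$
\inf_R I_n(N,R)=-\infty
$$
for all $m\geq0$, all $K\geq K_0$, and all $N\geq1$ if $n\geq3$, respectively
all $N\geq ZK$ if $n=2$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\gamma_*=0.881\ldots$ be the positive solution of
\begin{equation}\label{gstar}
\Big(\frac\pi4+\frac1\pi\Big)\gamma+\frac{\pi^2}{288}\gamma^2=1 .
\end{equation}
Let $m,d,\alpha,Z>0$ and $Z\alpha<\gamma_*$. There is a constant $C$ such that
$$
I_2(N,R)\geq-C(N+K)
$$
for all $N$, $K$, and $R$ with $|R_k-R_l|\geq d$ for $k\neq l$.
\end{theorem}

Some comments are in order.
\begin{enumerate}
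\item For $n=1$ and one nucleus, Evans, Perry, and Siedentop \cite{EPS} found
the critical coupling. Tix \cite{T} and Burenkov and Evans \cite{BE} proved
positivity up to it, i.e., for all $m\geq0$,
\begin{equation}\label{tix}
\Lambda_+|x|^{-1}\Lambda_+\leq\Big(\frac\pi4+\frac1\pi\Big)\Lambda_+E\Lambda_+ .
\end{equation}
Balinsky and Evans \cite{BaE} treated one-electron molecules. Hoever and
Siedentop \cite{HS} proved the stability of matter for the physical $\alpha$
and $Z\leq88$. By Theorem \ref{t1}, no higher order shares this property.
\item For $n=2$ and $N=K=1$, Brummelhuis, Siedentop, and Stockmeyer \cite{BSS}
showed that the energy is bounded from below exactly for
$\gamma\leq1.006\ldots$. Its sign was studied by Iantchenko and
Jakuba\ss a-Amundsen \cite{IJ} and recently by Siedentop \cite{S}, who proved
positivity for $\gamma\leq1$. For $\alpha=1/137.036$, Theorem \ref{t2} covers
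$Z\leq120$, hence all known elements. We do not claim that $\gamma_*$ is
optimal.
\item For one nucleus of sufficiently small charge, convergence of the
expansion in the potential was proved by Siedentop and Stockmeyer \cite{SS};
see also Huber and Stockmeyer \cite{HuS} and Cuenin \cite{C}. There is no
conflict with Theorem \ref{t1}, where each nucleus may be weak but the total
charge is large.
\item Lieb and Yau \cite{LY} showed that relativistic matter collapses if
$\alpha$ is large. Collapse for every $\alpha$ was found by Lieb, Siedentop,
and Solovej \cite{LSS} and by Griesemer and Tix \cite{GT} when magnetic
interactions are added to the model with $n=1$. Our use of a screened cluster
for $n=2$ follows their pattern, but the present model is purely
electrostatic.
\item In \eqref{ham} only the potential of the nuclei is expanded, which is
the standard choice \cite{R}. We do not treat variants with additional
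two-particle corrections, such as the atomic operator in \cite{J}.
\item The collapse needs many nuclei at very short distances, and we do not
estimate $K_0$. It is no objection to computations for small molecules. We
leave open whether a minimal nuclear distance gives stability for any
$n\geq3$.
\end{enumerate}

\section{The Symbols of the Corrections\label{s3}}

For a symbol of degree $k$ we abbreviate $E_j:=E(p_j)$ and
$\Pi:=(E_1\cdots E_{k-1})^{-1}$. Constants may depend on $n$ and on the series
$u_k$.

\begin{lemma}\label{l1}
With constants independent of $m$,
\begin{equation}\label{bounds}
|\cE_n|\leq C\,\Pi\quad(n\geq1),\qquad
|\cE_n|\leq C\,\Pi\,\frac{\max_{0<j<n}E_j}{\min\{E_0,E_n\}}\quad(n\geq2).
\end{equation}
The symbol $\cE_n$ is homogeneous of degree $1-n$ in $(p_0,\dots,p_n,m)$. For
$m=0$ it is a smooth function of $p_0/|p_0|\in\mathbb S^2$,
$1/|p_0|\in[0,\infty)$, and $p_1,\dots,p_n\in\rz^3\setminus\{0\}$.
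\end{lemma}

\begin{proof}
We show by induction on $k$ that the terms of $H^{(k)}$ of positive degree
obey the first bound, and those of degree at least two obey the second. This
is clear for $k=0$. If it holds for $k-1$, then $|W_k|\leq C\Pi/(E_0+E_k)$.
Hence $DW_k$ and $W_kD$ obey the first bound. If $a$ has positive degree and
obeys the first bound, then
$$
|W_ka|\leq C\,\Pi\,\frac{E_k}{E_0+E_k},
$$
where $\Pi$ now refers to the product. So $W_ka$ obeys both bounds, and by
symmetry so does $aW_k$. Apart from $[W_k,D]=-O_k$, each term of
$H^{(k)}-H^{(k-1)}$ is a finite linear combination of such products. This
completes the induction.

Homogeneity and smoothness follow by the same induction. For the latter, note
that $p_0$ enters only through $S(p_0)$, $1/(|p_0|+|p_k|)$, and
$|p_0|/(|p_0|+|p_k|)$.
\end{proof}

Since $|\hat\mu|\leq\|\mu\|$ and $E(p)\geq|p|$, the first bound and Lemma
\ref{schur} of Appendix \ref{a1} show that \eqref{form} converges absolutely
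for $a=\cE_n$. Its integrand has an integrable majorant independent of $m$,
and
\begin{equation}\label{kato}
|(\phi,\cE_n[\mu]\psi)|\leq C\|\mu\|^n\,\||p|^{1/2}\phi\|\,\||p|^{1/2}\psi\| .
\end{equation}

Fast electrons in a smooth potential satisfy a much better bound.

\begin{lemma}\label{l2}
Let $m=0$ and $n\geq2$, and let $\hat\mu$ have compact support. If $\chi$ is
supported in $\{|p|\geq P\}$ and $P$ is large, then
$$
|(\chi,\cE_n[\mu]\chi)|\leq C_\mu P^{1-2n}\|\chi\|^2 .
$$
\end{lemma}

\begin{proof}
Let $e(p;q_1,\dots,q_n)$ be the mean over all permutations $\sigma$ of
$$
\cE_n(p+q_{\sigma(1)}+\dots+q_{\sigma(n)},\ \dots,\ p+q_{\sigma(n)},\ p).
$$
Then
$$
(\chi,\cE_n[\mu]\chi)=\int\big(\chi(p+q_1+\dots+q_n),e(p;q)\chi(p)\big)
\prod_jv_\mu(q_j)\,\rd q\,\rd p .
$$
If the recursion \eqref{rec} is applied to $V=\sum_jz_je^{\ri q_j\cdot x}$,
the coefficient of $z_1\cdots z_n$ in $\cE_n$ is
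$n!\,e^{\ri(q_1+\dots+q_n)\cdot x}e(p;q)$. If $q_j=0$, the $j$-th summand of
$V$ is a constant. It is even and commutes with all $W_k$, so it appears only
in $\cE_1$. Thus $e$ vanishes whenever one of the $q_j$ does. Smoothness and
homogeneity now give
$$
|e(p;q)|=|p|^{1-n}\,\big|e(p/|p|;q/|p|)\big|\leq C|p|^{1-2n}\prod_j|q_j|
$$
for bounded $q$ and large $p$. As $v_\mu$ is integrable and compactly
supported, the claim follows.
\end{proof}

In contrast, the symbol does not decay when only one outer momentum is large.

\begin{lemma}\label{l3}
Let $m=0$ and $n\geq2$. There are $\kappa,s>0$ such that, with
$p_j^*:=(\kappa,0,s+n-j)$ for $1\leq j\leq n$ and $p_0:=(\kappa,0,s_0)$,
$$
b:=\lim_{s_0\to\infty}\Lambda_+(p_0)\,\cE_n(p_0,p_1^*,\dots,p_n^*)\,
\Lambda_+(p_n^*)\neq0 .
$$
\end{lemma}

\begin{proof}
The limit exists by Lemma \ref{l1}. We take momenta $p_j=(\kappa,0,s_j)$ with
$s_j>0$ and expand in $\kappa$. Put $J:=\alpha_1\alpha_3$ and
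$\theta_j:=\arctan(\kappa/s_j)$. Then $J^2=-1$, $J\alpha_3=-\alpha_3J$, and
$S(p_j)=e^{\theta_jJ/2}\alpha_3e^{-\theta_jJ/2}$. We replace each symbol $a$
of degree $k$ by $e^{-\theta_0J/2}ae^{\theta_kJ/2}$. This respects products,
turns $S$ into $\alpha_3$, and turns $V$ into $e^{(\theta_1-\theta_0)J/2}$.
Hence
$$
\cE_1=1+O(\kappa^2),\qquad
O_1=\kappa\Big(\frac1{2s_1}-\frac1{2s_0}\Big)J+O(\kappa^3).
$$
Write $\equiv$ for equality modulo $\kappa^3$ in each degree. We claim that
$O_k$ and $W_k$ are $O(\kappa)$ and that, for $k\geq1$,
\begin{equation}\label{parax}
H^{(k)}\equiv D+\cE_1+[W_k,\cE_1]
+\frac12\sum_{j=1}^k\big[W_j,\,O_j+[W_j,\cE_1]\big].
\end{equation}
Indeed, $H^{(0)}=D+\cE_1+O_1$. Suppose that $H^{(k-1)}\equiv D+\cE_1+O_k+B$
with $O_k=O(\kappa)$ and $B$ even and $O(\kappa^2)$. Then
\begin{align*}
H^{(k)}&\equiv H^{(k-1)}+[W_k,H^{(k-1)}]+\tfrac12[W_k,[W_k,H^{(k-1)}]]\\
&\equiv D+\cE_1+[W_k,\cE_1]+B+\tfrac12\big[W_k,\,O_k+[W_k,\cE_1]\big].
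\end{align*}
In particular $O_{k+1}\equiv[W_k,\cE_1]$, and \eqref{parax} follows by
induction. Collecting the terms of degree $n$ gives
\begin{equation}\label{en}
\cE_n\equiv\tfrac12[W_k,O_l],\qquad k:=\lfloor n/2\rfloor,\quad l:=n-k .
\end{equation}

Define scalar symbols by $w_0(s_0):=-1/(2s_0)$ and
$$
o_j(s_0,\dots,s_j):=w_{j-1}(s_0,\dots,s_{j-1})-w_{j-1}(s_1,\dots,s_j),\qquad
w_j:=\frac{o_j}{s_0+s_j}.
$$
Then $O_j\equiv\kappa\,o_j\alpha_3^{j-1}J$ and
$W_j\equiv\kappa\,w_j\alpha_3^jJ$. As $s_0\to\infty$, each
$w_j(s_0,\dots,s_j)$ tends to zero, and $o_l$ tends to
$-w_{l-1}(s_1,\dots,s_l)$. The symbol $\cE_n$ is smooth in $(\kappa,1/s_0)$ up
to $1/s_0=0$, so this limit commutes with the expansion. In the rotated frame,
\eqref{en} therefore yields
$$
b=\pm\frac{\kappa^2}2\,w_{l-1}(s_1,\dots,s_l)\,w_k(s_l,\dots,s_n)\,
\frac{1+\alpha_3}2+O(\kappa^3).
$$

On a progression with step $-1$ and midpoint $t$, the symbol $w_j$ takes the
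value $\omega_j(t)$, where
$$
\omega_0(t)=-\frac1{2t},\qquad
\omega_j(t)=\frac{\omega_{j-1}(t+\frac12)-\omega_{j-1}(t-\frac12)}{2t}.
$$
A nonzero rational function which vanishes at infinity is not periodic. By
induction, every $\omega_j$ is such a function. Hence the coefficient of
$\kappa^2$ in $b$ is nonzero for large $s$, and $b\neq0$ for small $\kappa$.
\end{proof}

\section{Charge Distributions with a Negative Correction\label{s4}}

\begin{proposition}\label{p}
Let $m=0$ and $n\geq2$. There are a probability density $\mu$ with
$\hat\mu\in C_0^\infty(\rz^3)$ and a normalized
$\phi\in\gH\cap C_0^\infty(\rz^3\setminus\{0\},\cz^4)$ such that
$$
(\phi,\cE_n[\mu]\phi)<0 .
$$
For $n=2$ one can take $\hat\mu=F*F$ with an even, nonnegative
$F\in C_0^\infty(\rz^3)$ and $\|F\|_2=1$.
\end{proposition}

\begin{proof}
By homogeneity, $\mu$ and $\phi$ may be normalized at the end. Fix a smooth
even $f\geq0$, supported in $\{|p|\leq\frac12\}$, with $f(0)>0$ and
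$\|f\|_2=1$. Let $G\geq0$ be the position density of the wave function $f$.
Then $\hat G=f*f$ is nonnegative and supported in the unit ball.

\emph{The case $n=2$.} Formula \eqref{e2} can be written as
\begin{equation}\label{e2t}
(\phi,\cE_2\phi)=\Re\int_0^\infty
\big(\Lambda_-V\phi,\,e^{-tE}\Lambda_-Ve^{-tE}\phi\big)\,\rd t ,
\end{equation}
which does not change if a constant is added to $V$. Let $V_L$ be the
potential of the flat cloud $\mu_L(x):=G(x_1/L^2,x_2/L^2,x_3/L)$. After
normalization, $\mu_L$ has the form required in the proposition. With
$q_L:=(k_1/L^2,k_2/L^2,k_3/L)$,
$$
V_L(x)-V_L(0)=\frac1{2\pi^2}\int\hat G(k)\,
\frac{1-\cos(q_L\cdot x)}{|q_L|^2}\,\rd k .
$$
This is bounded by $C|x|^2$ and tends to a positive multiple of $x_3^2$ as
$L\to\infty$. For $\phi\in C_0^\infty(\rz^3\setminus\{0\},\cz^4)$, the norm
$\||x|^2e^{-tE}\phi\|$ decays exponentially in $t$. By dominated convergence
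it suffices to make \eqref{e2t} negative for $V=x_3^2$.

Write $p=(p_\perp,s)$ and $\kappa:=|p_\perp|$, and let a prime denote
$\partial_s$, so that $V=-\partial_s^2$. Put
$J:=\kappa^{-1}(\boldsymbol\alpha\cdot p_\perp)\alpha_3$, and define
$\theta\in(0,\pi)$ by $\cot\theta=s/\kappa$. Then
$S=e^{\theta J/2}\alpha_3e^{-\theta J/2}$ and $\theta'=-\kappa/E^2$. Take a
unit spinor $\xi=\alpha_3\xi$ and $\phi:=h\,e^{\theta J/2}\xi$ with a real
$h\in C_0^\infty(\{\kappa>0\})$. Then $\phi\in\gH$ and
$$
\Lambda_-V\phi=-\big(\theta'h'+\tfrac12\theta''h\big)e^{\theta J/2}J\xi
=\frac\kappa E\Big(\frac hE\Big)'e^{\theta J/2}J\xi .
$$
Applying this to $e^{-tE}h$ and integrating in $t$ gives
$$
\int_0^\infty e^{-tE}\Lambda_-Ve^{-tE}\phi\,\rd t
=\frac\kappa{2E^{3/2}}\Big(\frac h{E^{3/2}}\Big)'e^{\theta J/2}J\xi .
$$
With $h=E^{5/4}z$ we obtain
\begin{equation}\label{neg2}
(\phi,\cE_2\phi)=\int\frac{\kappa^2}{2E^{5/2}}
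\Big((z')^2-\frac{s^2}{16E^4}\,z^2\Big)\rd p .
\end{equation}
Choose $z=\zeta(p_\perp)\eta(s/T)$ with real functions
$0\neq\zeta\in C_0^\infty(\rz^2\setminus\{0\})$ and $\eta\in C_0^\infty(\rz)$,
where $\eta=1$ near zero. As $T\to\infty$, the first term in \eqref{neg2} is
$O(T^{-7/2})$, while the second has a strictly negative limit.

\emph{The case $n\geq3$.} Take $\kappa$, $p_j^*$, and $b$ from Lemma
\ref{l3}, and spinors $\xi,\eta$ with $(\xi,b\eta)=1$. For small $\delta$ and
large $Q$ set
\begin{gather*}
\mu(x):=\delta^3G(\delta x)\,(2+\cos x_3+\cos Qx_3)\geq0,\\
\psi(p):=f\Big(\frac{p-p_n^*}\delta\Big)\Lambda_+(p)\eta,\qquad
\chi(p):=f\Big(\frac{p-p_1^*-Qe_3}\delta\Big)\Lambda_+(p)\xi .
\end{gather*}
We require $(n+1)\delta<\min\{1,\kappa/2\}$. The number $\delta$ will be fixed
before $Q$ tends to infinity, and constants may depend on it.

The function $v_\mu$ is a sum of five nonpositive pieces, supported within
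distance $\delta$ of $0$, $\pm e_3$, and $\pm Qe_3$. We insert this sum into
\eqref{form} and call a step $p_{j-1}-p_j$ near $\pm Qe_3$ a \emph{jump}. The
two pieces producing jumps have $L^1$-norm $O(Q^{-2})$, and the other three do
not depend on $Q$. In the matrix elements of $\psi$ and $\chi$, every momentum
has first component at least $\kappa/2$ and lies at bounded distance from
$Q\mathbb Ze_3$. We estimate these matrix elements in turn.

First, $(\psi,\cE_n[\mu]\psi)=O(1)$ by \eqref{kato}.

Second, consider $(\chi,\cE_n[\mu]\chi)$. The terms without jumps add up to
$O(Q^{1-2n})$ by Lemma \ref{l2}. Every other term contains at least two jumps.
Its symbol is $O(1/Q)$: the first bound in \eqref{bounds} gives this if an
inner momentum is of order $Q$, and the second gives it if all inner momenta
are bounded. Since $n\geq3$,
\begin{equation}\label{high}
(\chi,\cE_n[\mu]\chi)=O(Q^{-5}).
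\end{equation}

Third, consider $(\chi,\cE_n[\mu]\psi)$. The centers of the $n$ steps must add
up to $(Q+n-1)e_3$ with an error less than one. For $Q>2n$ this forces one
step near $Qe_3$ and $n-1$ steps near $e_3$. If the jump is not the step
$p_0-p_1$, then $E_1$ is of order $Q$, and the term is $O(Q^{-3})$ by
\eqref{bounds}. In the remaining term, $p_j$ lies within $(n+1)\delta$ of
$p_j^*$ for $j\geq1$, and $p_0$ lies within $\delta$ of $p_1^*+Qe_3$. By
Lemmas \ref{l1} and \ref{l3},
$$
\Re\big(\xi,\Lambda_+(p_0)\cE_n(p_0,\dots,p_n)\Lambda_+(p_n)\eta\big)\geq\tfrac12
$$
on this set, provided $\delta$ is small and $Q$ is large. Fix such a $\delta$.
The remaining factors of the integrand are scalar and of constant sign, and
their integral has modulus at least a constant times $Q^{-2}$. Hence, for some
$c>0$,
\begin{equation}\label{off}
|(\chi,\cE_n[\mu]\psi)|\geq cQ^{-2}.
\end{equation}

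By \eqref{high} and \eqref{off}, the Hermitian matrix of $\cE_n[\mu]$ with
respect to $\psi$ and $\chi$ has determinant at most $CQ^{-5}-c^2Q^{-4}$. This
is negative for large $Q$, so some linear combination $\phi$ of $\psi$ and
$\chi$ has a negative expectation.
\end{proof}

\section{Proofs of the Theorems\label{s5}}

\begin{proof}[Proof of Theorem \ref{t1}]
We begin with $m=0$ and look for a configuration and a Slater determinant of
negative energy. Take $\mu$ and $\phi$ from Proposition \ref{p}, and put
$c:=-(\phi,\cE_n[\mu]\phi)>0$. Let $R_1,\dots,R_K$ be independent random
points with density $\mu$, and denote the mean by $\langle\cdot\rangle$. The
points are almost surely distinct, so it suffices to make the mean energy
negative.

Uniformly in $q_1,\dots,q_k$,
$$
\Big\langle\prod_{j=1}^k\hat\nu(q_j)\Big\rangle
=(\gamma K)^k\prod_{j=1}^k\hat\mu(q_j)+O(K^{k-1}).
$$
Since \eqref{form} converges absolutely,
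\begin{equation}\label{mean}
\langle(\phi,\cE_k[\nu]\phi)\rangle
=(\gamma K)^k(\phi,\cE_k[\mu]\phi)+O(K^{k-1}).
\end{equation}
The mean nuclear repulsion is $\alpha Z^2K(K-1)\cD(\mu)$, where
$$
\cD(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\rd x\,\rd y
=\frac1{4\pi^2}\int\frac{|\hat\rho(q)|^2}{|q|^2}\,\rd q .
$$
If $n\geq3$, one electron in the state $\phi$ therefore has mean energy
$-c(\gamma K)^n+O(K^{n-1})$. This is negative for large $K$.

If $n=2$, we add $\lceil ZK\rceil-1$ fast electrons. Put $P:=\sqrt K$. Choose
that many points $P_j$ within distance $O(K^{1/3})$ of $Pe_3$ such that the
functions $F(\cdot-P_j)$ have disjoint supports. With a unit spinor
$\xi=\alpha_3\xi$, let
$$
\chi_j(p):=F(p-P_j)\,\frac{\Lambda_+(p)\xi}{|\Lambda_+(p)\xi|}.
$$
For large $K$, the orbitals $\phi$ and $\chi_j$ are orthonormal. Their Slater
determinant has kinetic energy $O(KP)$. Let $\rho$ be its position density.

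The exchange term lowers the energy. Hence the first order term and the two
repulsions together have mean at most $\alpha\cD(\rho-ZK\mu)$. The spinor
factor in $\chi_j$ has gradient $O(1/P)$, so the density of $\chi_j$ has
Fourier transform
$$
\int(\chi_j(p),\chi_j(p+q))\,\rd p=\hat\mu(q)+O(1/P).
$$
Thus $\hat\rho-ZK\hat\mu$ is $O(K/P)$ and is supported in a fixed ball. It
follows that $\cD(\rho-ZK\mu)=O(K^2/P^2)$.

For the second order term of $\chi_j$ we use
$$
\langle\hat\nu(q)\hat\nu(q')\rangle
=\gamma^2K(K-1)\hat\mu(q)\hat\mu(q')+\gamma^2K\hat\mu(q+q').
$$
The first summand contributes $O(K^2/P^3)$ by Lemma \ref{l2}. The second
contributes $O(K/P)$, because the symbol is $O(1/P)$ by \eqref{bounds} and
$$
\int\frac{F(p_0)F(p_2)}{|p_0-p_1|^2|p_1-p_2|^2}\,\rd p_0\,\rd p_1\,\rd p_2<\infty .
$$
Summing over $j$ and using \eqref{mean} for $\phi$, we bound the mean energy
from above by
$$
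-c\gamma^2K^2+O\big(KP+K^2P^{-2}+K^3P^{-3}+K^2P^{-1}\big)
=-c\gamma^2K^2+O(K^{3/2}).
$$
This too is negative for large $K$.

In either case fix $K$ and a configuration $R$ of negative energy. To reach a
larger electron number $N$, add orbitals
$\varepsilon^{-3/2}\psi_j(p/\varepsilon)$ with orthonormal
$\psi_j\in\gH\cap C_0^\infty(\rz^3\setminus\{0\},\cz^4)$. For small
$\varepsilon$ they are orthogonal to the previous orbitals. They change the
energy by $O(\varepsilon)$, by \eqref{kato} and Kato's inequality
$|x|^{-1}\leq\frac\pi2|p|$. So the energy stays negative.

Finally we restore the mass and indicate it by a superscript. Apply
$\Lambda_+^{m}$ to all orbitals and normalize. As $m\to0$, the orbitals
converge in $H^{1/2}$, and the symbols converge almost everywhere. Dominated
convergence, with the majorant from Lemma \ref{l1}, gives
$\limsup_{m\to0}I_n^m(N,R)<0$. By homogeneity, for every $m\geq0$,
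$$
I_n^m(N,R/\lambda)=\lambda\,I_n^{m/\lambda}(N,R)\longrightarrow-\infty
\qquad(\lambda\to\infty).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For a large $M$, to be chosen below, we split
$$
\frac1{|x|}=\frac{e^{-M|x|}}{|x|}+w(x).
$$
The two summands act in momentum space by convolution with
$y(q):=[2\pi^2(|q|^2+M^2)]^{-1}$ and $M^2|q|^{-2}y(q)$. Accordingly the
potential of $\nu$ is $V=-\gamma(U+\tilde U)$, where
$$
U(x):=\sum_k\frac{e^{-M|x-R_k|}}{|x-R_k|},\qquad
\tilde U(x):=\sum_kw(x-R_k).
$$
The function $w$ is positive definite and $w(0)=M$. As in Onsager's argument
\cite{O}, the pair interactions of all charges through $w$ therefore add up to
at least $-\frac12\alpha M(N+Z^2K)$. We drop the remaining parts of the two
repulsions, which are positive. If $\Gamma$ is the one-particle density matrix
of $\Psi$, the energy is thus at least
\begin{equation}\label{ons}
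\tr\Gamma\big(E-\gamma U+\cE_2[\nu]\big)-\tfrac12\alpha M(N+Z^2K).
\end{equation}

Next we complete a square in the second order term, as Siedentop
\cite[Lemma A.1]{S} does for one nucleus. For a potential $\Phi$ acting by
convolution with $\varphi$, let $X_\Phi$ have the kernel
$$
\frac{E(p)-E(p')}{E(p)+E(p')}\cdot
\frac{\Lambda_-(p)\,\varphi(p-p')\,\Lambda_+(p')}{\sqrt{E(p)E(p')}} .
$$
For $\phi\in\gH$ put $g:=E^{-1/2}\Lambda_-V\phi$. Then
$E^{1/2}Y\phi=\frac12(g+X_VE^{1/2}\phi)$. By \eqref{e2}, for any
$\varepsilon>0$,
\begin{equation}\label{square}
\begin{split}
(\phi,\cE_2[\nu]\phi)&=\tfrac12\Re(g,g+X_VE^{1/2}\phi)
\geq-\tfrac18\|X_VE^{1/2}\phi\|^2\\
&\geq-\frac{\gamma^2}8\Big((1+\varepsilon)\|X_U\|^2(\phi,E\phi)
+(1+\varepsilon^{-1})\|X_{\tilde U}E^{1/2}\phi\|^2\Big).
\end{split}
\end{equation}

We first treat the long range part. With $q=p-p'$,
$$
|\Lambda_-(p)\Lambda_+(p')|\leq\tfrac12|S(p)-S(p')|\leq\frac{|q|}{E(p)},\qquad
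\frac{|E(p)-E(p')|}{E(p)+E(p')}\leq\frac{|q|}{E(p)} .
$$
These two factors cancel the singularity $|q|^{-2}$. The kernel of
$X_{\tilde U}E^{1/2}$ is thus bounded by
$M^2E(p)^{-5/2}y(q)|\sum_ke^{-\ri q\cdot R_k}|$. Since $m>0$ and
$\int y(q)^2e^{\ri q\cdot x}\rd q=e^{-M|x|}/(4\pi^2M)$, its Hilbert--Schmidt
norm satisfies
\begin{equation}\label{hs}
\|X_{\tilde U}E^{1/2}\|_{\mathrm{HS}}^2
\leq C_{m,M}\sum_{k,l}e^{-M|R_k-R_l|}\leq C_{m,M,d}\,K .
\end{equation}
By the Pauli principle $0\leq\Gamma\leq1$. Hence the last term of
\eqref{square} contributes at least $-CK$ to \eqref{ons}.

For the short range parts we use Lemma \ref{cs} of Appendix \ref{a2} twice.
With $a=\Lambda_+(p)\Lambda_+(p')$, the one-center operator has norm at most
$\frac\pi4+\frac1\pi$, by \eqref{tix} and $0\leq e^{-M|x|}\leq1$. With
$a=(E(p)-E(p'))/(E(p)+E(p'))$, it has norm at most $\pi/6$ by Lemma
\ref{schur}, because
$$
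|a|=\frac{\big||p|^2-|p'|^2\big|}{(E(p)+E(p'))^2}
\leq\frac{\big||p|-|p'|\big|}{|p|+|p'|}.
$$
Therefore, as $M\to\infty$ and uniformly in $K$ and $R$,
$$
\|\Lambda_+E^{-1/2}UE^{-1/2}\Lambda_+\|\leq\frac\pi4+\frac1\pi+o(1),\qquad
\|X_U\|\leq\frac\pi6+o(1).
$$
Together with \eqref{ons}, \eqref{square}, and \eqref{hs}, this bounds the
energy from below by
$$
\Big(1-\Big(\frac\pi4+\frac1\pi\Big)\gamma
-(1+\varepsilon)\frac{\pi^2}{288}\gamma^2-o(1)\Big)\tr\Gamma E
-C_{\varepsilon,M}(N+K).
$$
For $\gamma<\gamma_*$ the coefficient of $\tr\Gamma E$ is positive if
$\varepsilon$ is small and $M$ is large.
\end{proof}

\appendix

\section{Two Bounds on the Coulomb Kernel\label{a1}}

The first of the following bounds is Kato's inequality. The constant of the
second appears in \cite[Lemma A.1]{S}. Both follow from the weighted Schwarz
inequality, used as in \cite{LY,EPS}.

\begin{lemma}\label{schur}
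The operators on $L^2(\rz^3)$ with kernels
$$
T_j(p,p'):=\frac1{2\pi^2|p|^{1/2}|p-p'|^2|p'|^{1/2}}
\left|\frac{|p|-|p'|}{|p|+|p'|}\right|^j,\qquad j=0,1,
$$
satisfy $\|T_0\|\leq\pi/2$ and $\|T_1\|\leq\pi/6$.
\end{lemma}

\begin{proof}
The kernels are symmetric and nonnegative. The Schwarz inequality with the
weight $|p|^{-3/2}$ bounds $\|T_j\|$ by the supremum over $p$ of
\begin{align*}
|p|^{3/2}\int\frac{T_j(p,p')}{|p'|^{3/2}}\,\rd p'
&=\frac1\pi\int_0^\infty\left|\frac{1-r}{1+r}\right|^j
\log\left|\frac{1+r}{1-r}\right|\frac{\rd r}r\\
&=\frac4\pi\int_0^1\frac{t^j\log(1/t)}{1-t^2}\,\rd t
=\frac4\pi\sum_{i=0}^\infty\frac1{(2i+j+1)^2}.\qedhere
\end{align*}
\end{proof}

\section{Sums of Separated Yukawa Kernels\label{a2}}

We use the Cotlar--Stein lemma \cite[Chapter VII]{St}: for finitely many
bounded operators $A_k$,
$$
\Big\|\sum_kA_k\Big\|\leq
\sup_k\sum_l\max\{\|A_k^*A_l\|,\|A_kA_l^*\|\}^{1/2}.
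$$

\begin{lemma}\label{cs}
Fix $m,d>0$. Let $a(p,p')$ be a smooth bounded matrix function whose
derivatives of positive order in $p$ are $O(1/E(p))$, and whose derivatives of
positive order in $p'$ are $O(1/E(p'))$. With
$y(q)=[2\pi^2(|q|^2+M^2)]^{-1}$, let $A$ have the kernel
$$
A(p,p'):=\frac{a(p,p')\,y(p-p')}{\sqrt{E(p)E(p')}},
$$
and let $A_k:=e^{-\ri p\cdot R_k}Ae^{\ri p\cdot R_k}$. Then
$\|\sum_kA_k\|\leq\|A\|+o(1)$ as $M\to\infty$, uniformly over all finite
configurations with $|R_k-R_l|\geq d$ for $k\neq l$.
\end{lemma}

\begin{proof}
For a unit vector $e$, let $A^{(j)}$ have the kernel
$(e\cdot\nabla_p)^jA(p,p')$. By Lemma \ref{schur}, $\|A^{(0)}\|$ is bounded
uniformly in $M$. A derivative of $y$ of order $i$ is bounded by $CM^{-i}y$.
For $1\leq j\leq8$ and $M\geq1$, Leibniz' rule therefore gives
$$
|A^{(j)}(p,p')|\leq\frac CM\,T_0(p,p')
+\frac{C\,y(p-p')}{E(p)^{3/2}E(p')^{1/2}} .
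$$
The last kernel is square integrable, because
$E(p')^{-1}\leq C(1+|p-p'|)^{1/2}E(p)^{-1/2}$. It decreases pointwise to zero
as $M\to\infty$. Hence $\|A^{(j)}\|\to0$ for $1\leq j\leq8$, uniformly in $e$.

For $k\neq l$ write $R_k-R_l=re$ with $r\geq d$. Eight integrations by parts
in the intermediate momentum yield
$$
\|A_k^*A_l\|=\|A^*e^{\ri rp\cdot e}A\|
\leq r^{-8}\sum_{j=0}^8\binom8j\|A^{(j)}\|\,\|A^{(8-j)}\|=o(1)\,r^{-8}.
$$
The same bound holds for $A_kA_l^*$. The sum $\sum_{l\neq k}|R_k-R_l|^{-4}$ is
bounded by a constant depending only on $d$, and the term $l=k$ in the
Cotlar--Stein bound equals $\|A\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaE} A. A. Balinsky and W. D. Evans, Stability of one-electron
molecules in the Brown--Ravenhall model, \emph{Comm. Math. Phys.} 202 (1999),
481--500.

\bibitem{BR} G. E. Brown and D. G. Ravenhall, On the interaction of two
electrons, \emph{Proc. Roy. Soc. London A} 208 (1951), 552--559.

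\bibitem{BSS} R. Brummelhuis, H. Siedentop, and E. Stockmeyer, The ground
state energy of relativistic one-electron atoms according to Jansen and He\ss,
\emph{Doc. Math.} 7 (2002), 167--182.

\bibitem{BE} V. I. Burenkov and W. D. Evans, On the evaluation of the norm of
an integral operator associated with the stability of one-electron atoms,
\emph{Proc. Roy. Soc. Edinburgh A} 128 (1998), 993--1005.

\bibitem{C} J.-C. Cuenin, Block-diagonalization of operators with gaps, with
applications to Dirac operators, arXiv:1111.1361.

\bibitem{DK} M. Douglas and N. M. Kroll, Quantum electrodynamical corrections
to the fine structure of helium, \emph{Ann. Physics} 82 (1974), 89--155.

\bibitem{EPS} W. D. Evans, P. Perry, and H. Siedentop, The spectrum of
relativistic one-electron atoms according to Bethe and Salpeter, \emph{Comm.
Math. Phys.} 178 (1996), 733--746.

\bibitem{GT} M. Griesemer and C. Tix, Instability of a pseudo-relativistic
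model of matter with self-generated magnetic field, \emph{J. Math. Phys.} 40
(1999), 1780--1791.

\bibitem{H} B. A. He\ss, Relativistic electronic-structure calculations
employing a two-component no-pair formalism with external-field projection
operators, \emph{Phys. Rev. A} 33 (1986), 3742--3748.

\bibitem{HS} G. Hoever and H. Siedentop, Stability of the Brown--Ravenhall
operator, \emph{Math. Phys. Electron. J.} 5 (1999), Paper 6.

\bibitem{HuS} M. Huber and E. Stockmeyer, Perturbative implementation of the
Furry picture, arXiv:math-ph/0607009.

\bibitem{IJ} A. Iantchenko and D. H. Jakuba\ss a-Amundsen, On the positivity
of the Jansen--He\ss{} operator for arbitrary mass, \emph{Ann. Henri
Poincar\'e} 4 (2003), 1083--1099.

\bibitem{J} D. H. Jakuba\ss a-Amundsen, Localization of the essential spectrum
for relativistic $N$-electron ions and atoms, \emph{Doc. Math.} 10 (2005),
417--445.

\bibitem{JH} G. Jansen and B. A. He\ss, Revision of the Douglas--Kroll
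transformation, \emph{Phys. Rev. A} 39 (1989), 6016--6017.

\bibitem{LS} E. H. Lieb and R. Seiringer, \emph{The Stability of Matter in
Quantum Mechanics}, Cambridge University Press, 2010.

\bibitem{LSS} E. H. Lieb, H. Siedentop, and J. P. Solovej, Stability and
instability of relativistic electrons in classical electromagnetic fields,
\emph{J. Stat. Phys.} 89 (1997), 37--59.

\bibitem{LY} E. H. Lieb and H.-T. Yau, The stability and instability of
relativistic matter, \emph{Comm. Math. Phys.} 118 (1988), 177--213.

\bibitem{O} L. Onsager, Electrostatic interaction of molecules, \emph{J. Phys.
Chem.} 43 (1939), 189--196.

\bibitem{R} M. Reiher, Sequential decoupling of negative-energy states in
Douglas--Kroll--Hess theory, arXiv:1501.05764.

\bibitem{S} H. Siedentop, The onset of negative ground state energies in the
second-order Douglas--Kroll--He\ss{} Hamiltonian, arXiv:2612.32370.

\bibitem{SS} H. Siedentop and E. Stockmeyer, The Douglas--Kroll--He\ss{}
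method: convergence and block-diagonalization of Dirac operators, \emph{Ann.
Henri Poincar\'e} 7 (2006), 45--58.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University
Press, 1993.

\bibitem{T} C. Tix, Strict positivity of a relativistic Hamiltonian due to
Brown and Ravenhall, \emph{Bull. London Math. Soc.} 30 (1998), 283--290.

\bibitem{WRH} A. Wolf, M. Reiher, and B. A. He\ss, The generalized
Douglas--Kroll transformation, \emph{J. Chem. Phys.} 117 (2002), 9215--9226.

\end{thebibliography}

\end{document}
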